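# Irreducible bounded modules for the full toroidal Lie algebra at all levels.

Claude

*Autonomous unpublished manuscript*

## Introduction.

The full toroidal Lie algebra $\mathfrak g$ is a multi-variable analogue of the affine-Virasoro algebra. Its counterparts of highest weight modules form the categories $\mathcal B_\chi$ introduced by Billig [B2], following Berman and Billig [BB]. The main theorem of [B2] realizes every irreducible module of level $c\ne0$ as a tensor product
$$L(T)\cong M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}$$
of a Fock space and an irreducible module for a twisted Virasoro-affine algebra $\mathfrak f$. The character is found there when three further central charges are non-critical. In this paper we remove all four restrictions.

At level zero the irreducible modules were classified by Pal [P] in terms of their tops. Realizations are known when only the vector fields act. Extending [BMZ], Billig and Futorny [BF] proved that the tensor product is then irreducible, unless it is a term of the chiral de Rham complex of [MSV], in which case it is reducible. We treat the remaining modules. We show that the tensor product is irreducible whenever the multi-loop algebra acts non-trivially (Theorem 2.3). We also show that all images of the chiral de Rham differential are irreducible, and that together with the trivial module they complete the list (Theorem 2.5).

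At a critical level the Sugawara construction is not available. The case where only the Heisenberg part of $\mathfrak f$ degenerates was handled in [B1]. We find the character of $L_{\mathfrak f}$ in all cases (Theorem 3.2). It is governed by the stabilizer, in the Virasoro algebra, of a character of the Feigin–Frenkel center. Formulas of a similar shape are known for the Lie algebra $W(2,2)$, see [R], [JLPZ]. Our main external input is the description of critical Weyl modules due to Frenkel and Gaitsgory [FG1], [FG2].

The outcome is a realization and a character formula for every irreducible module in $\mathcal B_\chi$, with no condition on $\chi$ or on the cocycle parameters $\mu,\nu$ (Theorem 4.1).

Section 1 fixes notation and recalls the known results. Level zero is studied in Section 2 and the critical levels in Section 3. The final theorem is assembled in Section 4.

## 1. Toroidal Lie algebras and their bounded modules.

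Let $\dot{\mathfrak g}$ be a finite-dimensional simple Lie algebra over $\mathbb C$ and let $N\ge1$. Put $\mathcal R=\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}]$, $\mathcal D=\operatorname{Der}\mathcal R$ and $\mathcal K=\Omega^1_{\mathcal R}/d\mathcal R$, and write $d_p=t_p\,\partial/\partial t_p$, $k_p=t_p^{-1}dt_p$. The full toroidal Lie algebra is
$$\mathfrak g=\mathfrak g(\mu,\nu)=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D .$$
The first two summands form the central extension
$$[f_1g_1,f_2g_2]=f_1f_2[g_1,g_2]+(g_1|g_2)f_2\,df_1,$$
on which $\mathcal D$ acts by Lie derivatives. The bracket of vector fields is twisted by the cocycle $\tau(t^rd_a,t^md_b)=(\mu m_ar_b+\nu r_am_b)\,t^rd(t^m)$. From now on multi-indices lie in $\mathbb Z^N$ and do not involve $t_0$.

Let $\chi$ be a character of the center $\langle k_0,\dots,k_N\rangle$. The category $\mathcal B_\chi$ consists of the modules with central character $\chi$ that have finite-dimensional weight spaces with respect to $d_0,\dots,d_N$, and on which the real parts of the eigenvalues of $d_0$ are bounded above. It is non-zero only for $\chi=(c,0,\dots,0)$ ([B2], Lemma 2.1). We call $c$ the *level*.

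Grade $\mathfrak g$ by the degree in $t_0$. The highest $d_0$-eigenspace of an irreducible module is its *top*. This is an irreducible $\mathfrak g_0$-module $T$, and it determines the module, which is denoted $L(T)$.

Take finite-dimensional irreducible modules $V$ for $\dot{\mathfrak g}$ and $W$ for $sl_N$, together with $h,d\in\mathbb C$ and $\alpha\in\mathbb C^N$. Let the identity matrix $I\in gl_N$ act on $W$ by $h$. (For $N=1$, $sl_N$ is omitted throughout.) The data $(V,W,h,d,\alpha)$ define a $\mathfrak g_0$-module
$$T=q^\alpha\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes V\otimes W,\qquad (t^rd_a)(q^\beta\otimes w)=q^{\beta+r}\otimes\Big(\beta_a+\sum_pr_pE_{pa}\Big)w, \tag{1.1}$$
where $1\le a\le N$. The elements $t^rg$, $t^rd_0$, $t^rk_0$, $t^rk_a$ act as $q^r\otimes g$, $d\,q^r$, $c\,q^r$, $0$.

**Theorem 1.1** ([B2] for $c\neq0$, [P] for $c=0$). *The top of an irreducible module in $\mathcal B_\chi$ is an irreducible subquotient of a module (1.1). For $c\ne0$ the modules (1.1) are irreducible.*

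The algebra $\mathfrak f$ is spanned by the affine algebras of $\dot{\mathfrak g}$ and $sl_N$, the elements $I(n)$, and the Virasoro algebra. We always replace central elements by their values. The remaining non-zero brackets are
$$[L(n),g(j)]=-j\,g(n+j)\quad(g\in\dot{\mathfrak g}\oplus sl_N),\qquad [I(n),I(j)]=n\,c_{Hei}\,\delta_{n,-j},$$
$$[L(n),I(j)]=-j\,I(n+j)-(n^2+n)\,c_{VH}\,\delta_{n,-j}.$$
The central charges are
$$\begin{gathered}c_{\dot{\mathfrak g}}=c,\qquad c_{sl_N}=1-\mu c,\qquad c_{Hei}=N(1-\mu c)-N^2\nu c,\\ c_{VH}=N(\tfrac12-\nu c),\qquad c_{Vir}=12c(\mu+\nu)-2N.\end{gathered}\tag{1.2}$$
Let $V_{\mathfrak f}$ be the enveloping vertex algebra. Let $L_{\mathfrak f}$ be the irreducible highest weight $\mathfrak f$-module with top $V\otimes W$, on which $I(0)$ and $L(0)$ act by
$$h_{Hei}=h-N\nu c,\qquad h_{Vir}=-d+\tfrac12(\mu+\nu)c .\tag{1.3}$$

Finally, let
$$V^+_{Hyp}=\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes\mathbb C[u_p(-j),v_p(-j)\mid 1\le p\le N,\ j\ge1]$$
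be the vertex algebra with $[u_a(i),v_b(j)]=i\delta_{ab}\delta_{i,-j}$, $u_a(0)=0$, $v_a(0)=q_a\partial/\partial q_a$ and
$$Y(q^m,z)=q^m\exp\Big(\sum_p\sum_{j\ne0}m_pu_p(-j)z^j/j\Big).\tag{1.4}$$
Its Virasoro element is $\sum_pu_p(-1)v_p(-1)\mathbf 1$, and $M^+_{Hyp}(\alpha)=q^\alpha V^+_{Hyp}$ is an irreducible module.

**Theorem 1.2** ([B2], Theorem 5.3). *If $c\ne0$, then $L(T)\cong M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}$.*

For $\mathfrak g$-modules we write $\operatorname{char}$ for the trace of $x^{-d_0}q_1^{d_1}\cdots q_N^{d_N}$. For modules over $\mathfrak f$ and its subalgebras, $\operatorname{ch}$ is the graded dimension with the top placed in degree $0$. We set
$$\eta=\prod_{j\ge1}(1-x^j),\qquad \delta_\alpha=\sum_{\beta\in\alpha+\mathbb Z^N}q^\beta .$$

## 2. Modules of level zero.

### 2.1. An auxiliary action of 1-forms.

In this section $c=0$ in (1.2) and (1.3). Put $\bar{\mathfrak g}=\mathfrak g/\mathcal K$. Let $\mathfrak g'=\bar{\mathfrak g}\ltimes\mathcal K$ be the algebra $\mathfrak g(0,0)$ with the form on $\dot{\mathfrak g}$ replaced by zero. In the vertex operator algebra $\mathbb V=V^+_{Hyp}\otimes V_{\mathfrak f}$, with Virasoro element $\omega$, consider the vectors
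$$\begin{gathered} g(-1)q^m\quad (g\in\dot{\mathfrak g}),\qquad D_a^m=v_a(-1)q^m+\sum_pm_pE_{pa}(-1)q^m,\\ D_0^m=\omega_{(-1)}q^m+\sum_{a,b}m_au_b(-1)E_{ab}(-1)q^m-\sum_pm_pu_p(-2)q^m .\end{gathered}\tag{2.1}$$

**Lemma 2.1.** *Every $\mathbb V$-module is a $\mathfrak g'$-module, where $t_0^jt^mg$, $t_0^jt^md_a$, $t_0^jt^md_0$, $t_0^jt^mk_a$, $t_0^jt^mk_0$ act respectively as*
$$(g(-1)q^m)_{(j)},\quad (D^m_a)_{(j)},\quad -(D_0^m)_{(j+1)},\quad (u_a(-1)q^m)_{(j)},\quad (q^m)_{(j-1)}.$$

*Proof.* Take $\mu=\nu=0$ and $c\ne0$ in [B2], Theorem 4.3 and Proposition 5.2, and divide the action of $\mathcal K$ by $c$. This gives the stated formulas for $\mathfrak g(0,0)$ with the form $c(\cdot|\cdot)$. The commutation relations are identities between $n$-th products of the above vectors. They are polynomial in $c$, so they hold at $c=0$. ∎

Restricting to $\bar{\mathfrak g}$ and pulling back to $\mathfrak g$, we make $M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}$ a module of level zero with top (1.1). In the proofs below, $\mathcal K$ acts by the auxiliary action of Lemma 2.1.

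The Borcherds identity gives (cf. [B2], (4.57))
$$(D_a^r)_{(-1)}q^{m-r}+r_a\sum_pr_pu_p(-1)q^m=v_a(-1)q^m+\sum_pr_p\big(E_{pa}(-1)+m_au_p(-1)\big)q^m.\tag{2.2}$$
In particular, the fields of $\mathfrak g'$ generate $\mathbb V$. We shall exploit the fact that the right hand side has degree at most $1$ in $r$. The use of polynomial dependence on exponents goes back to [BB].

**Proposition 2.2.** *Let $P$ be an $\mathfrak f$-module generated by a finite-dimensional $\mathfrak f_0$-submodule $P_0$ with $\mathfrak f_+P_0=0$. Suppose that no $E_{aa}$ has a positive integer eigenvalue on $P_0$. Then $M=M^+_{Hyp}(\alpha)\otimes P$ is generated over $\bar{\mathfrak g}$ by $T=q^\alpha\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes P_0$.*

*Proof.* Let $M'=U(\bar{\mathfrak g})T$. We have $M=U(\mathfrak g')T$, and $\mathcal K$ is an ideal of $\mathfrak g'$. So it suffices to show that $\mathcal K_{-n}T\subset M'$ for all $n$. This is clear for $n\le0$. Let $n\geq1$ and argue by induction.

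Fix $\beta\in\alpha+\mathbb Z^N$. For $w\in P_0$ and $0\le p\le N$ set
$$f_p(s;w)=(t_0^{-n}t^sk_p)(q^{\beta-s}\otimes w)\ \in M/M'.$$
By (1.4) these are polynomials in $s$, and $f_0$ has degree at most $n$ and no constant term. The relation $d(t_0^{-n}t^s)=0$ in $\mathcal K$ gives $nf_0=\sum_{p\ge1}s_pf_p$.

Apply the $(-n)$-th mode of (2.2) to $q^{\beta-m}\otimes w$. The first term contributes the operator
$$\sum_{j\ge1}(t_0^{-j}t^rd_a)(t_0^{j-n}t^{m-r}k_0)+\sum_{j\ge0}(t_0^{-n-j}t^{m-r}k_0)(t_0^jt^rd_a).$$
By induction the first sum maps $T$ into $M'$. In the second sum only $j=0$ survives. Hence
$$(\beta_a-m_a)f_0(m-r;w)+\sum_pr_pf_0(m-r;E_{pa}w)+r_a\sum_pr_pf_p(m;w)\tag{2.3}$$
has degree at most $1$ in $r$. If $f_0=0$, this forces all $f_p=0$, and we are done.

Suppose that $f_0\neq 0$, and let $l$ be its maximal degree as $w$ varies, so that $1\le l\le n$. Let $F_0$ be the part of $f_0$ of degree $l$, and let $F_p$ be the part of $f_p$ of degree $l-1$. The part of (2.3) of total degree $l+1$ in $(m,r)$ is
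$$G(m,r)=-m_aF_0(m-r;w)+\sum_pr_pF_0(m-r;E_{pa}w)+r_a\sum_pr_pF_p(m;w).$$
It has degree at most $1$ in $r$. In particular $G(0,r)=0$.

If $l=1$, take for $r$ the standard basis vector $\epsilon_a$. We get $F_0(\epsilon_a;(n-E_{aa})w)=0$ for all $a$ and $w$. Thus $F_0=0$, a contradiction.

If $l\ge2$, then $G(0,r)=0$ says that $\sum_ps_pF_0(s;E_{pa}w)=0$ identically. We may therefore replace the factor $r_p$ by $m_p$ in the middle sum of $G$. The component of $G$ of degree $l$ in $r$ now gives
$$(-1)^l\Big(\sum_pm_pF_0(r;E_{pa}w)-m_aF_0(r;w)\Big)+\delta_{l,2}\,r_a\sum_pr_pF_p(m;w)=0.$$
At $m=r$ this reads $(n\delta_{l,2}-(-1)^l)\,r_aF_0(r;w)=0$. The numerical factor is non-zero because $n\ge l$. Again $F_0=0$, a contradiction. ∎

### 2.2. Modules with a non-trivial action of the multi-loop algebra.

Let $\mathbb U\subset\mathbb V$ be the vertex subalgebra generated by the vectors (2.1). The modes of $\mathbb U$ preserve every $\bar{\mathfrak g}$-submodule of a $\mathbb V$-module.

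We also use a standard consequence of associativity ([LL], Section 4.5), which holds for vertex superalgebras as well. If $\mathbb I$ is an ideal and $w$ is a vector in a module, then
$$\mathbb I\cdot w=\operatorname{Span}\{a_{(n)}w\mid a\in\mathbb I,\ n\in\mathbb Z\}$$
is a submodule.

**Theorem 2.3.** *If $c=0$ and $V$ is non-trivial, then $M=M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}$ is an irreducible $\bar{\mathfrak g}$-module.*

*Proof.* Since $c_{\dot{\mathfrak g}}=0$, the subspace $P_0=\dot{\mathfrak g}(-1)\mathbf 1\subset V_{\mathfrak f}$ is annihilated by $\mathfrak f_+$. It is also annihilated by $gl_N$. Let $P=U(\mathfrak f)P_0$. Then $\mathbb I=V^+_{Hyp}\otimes P$ is an ideal of $\mathbb V$. By Proposition 2.2 it is generated over $\bar{\mathfrak g}$ by the vectors $g(-1)q^m$. Thus $\mathbb I\subset\mathbb U$.

The $\mathbb V$-module $M$ is irreducible. The vectors annihilated by all $g(n)$, $g\in\dot{\mathfrak g}$, form a proper $\mathbb V$-submodule, which must be zero. So for $w\ne0$ the submodule $\mathbb I\cdot w$ is non-zero, and $M=\mathbb I\cdot w\subset U(\bar{\mathfrak g})w$. ∎

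### 2.3. The chiral de Rham complex.

Let $\mathcal F=\bigoplus_{k\in\mathbb Z}\mathcal F^k$ be the vertex superalgebra of free fermions $\varphi_a\in\mathcal F^1$, $\psi_a\in\mathcal F^{-1}$, $1\le a\le N$, with $\varphi_{a(0)}\psi_b=\delta_{ab}\mathbf 1$. There is a homomorphism $V_{\mathfrak f}\to\mathcal F^0$ that sends $\dot{\mathfrak g}$ to zero, $E_{ab}$ to $\varphi_{a(-1)}\psi_b$, and the Virasoro element to $\sum_a\varphi_{a(-2)}\psi_a$. Each $\mathcal F^k$ is an irreducible $\mathfrak f$-module (see [BF], Section 10). Put
$$\Omega^k(\alpha)=M^+_{Hyp}(\alpha)\otimes\mathcal F^k,\qquad \Omega^k=\Omega^k(0).$$
Write $k=aN+b$ with $0\le b<N$. The top $T_k$ of $\Omega^k(\alpha)$ has the data
$$V=\mathbb C,\quad W=\Lambda^b\mathbb C^N,\quad h=k,\quad d=-\Delta_k,\qquad\text{where }\ \Delta_k=\tfrac12Na(a-1)+ab.\tag{2.4}$$
We call the data *exceptional* if $c=0$ and (2.4) holds for some $k\in\mathbb Z$.

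**Theorem 2.4** ([BF], Theorem 9.2). *If $c=0$, $V=\mathbb C$ and the data are not exceptional, then $M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}$ is irreducible over $\mathcal D$.*

The chiral differential of [MSV] is $\mathbf d=\big(\sum_av_a(-1)\varphi_a\big)_{(0)}$. It is an odd derivation with $\mathbf d^2=0$, and
$$\mathbf dq^m=\sum_am_aq^m\varphi_a,\qquad \mathbf d\psi_a=v_a(-1)\mathbf 1,\qquad \mathbf d\,u_a(-1)\mathbf 1=\varphi_{a(-2)}\mathbf 1.$$
Setting $\Gamma=\sum_au_a(-1)\psi_a$, we obtain the following identities in $\Omega^0$:
$$\mathbf d\Gamma=\omega,\qquad \mathbf d(q^m\psi_a)=D_a^m,\qquad \mathbf d(\Gamma_{(-1)}q^m)=D_0^m.\tag{2.5}$$
Thus $\mathbf d$ commutes with $\bar{\mathfrak g}$, as shown in [BF], and $\bar{\mathfrak g}$ acts trivially on the cohomology.

As in [MSV], the identity $[\mathbf d,\Gamma_{(1)}]=\omega_{(1)}$ confines the cohomology to conformal weight $0$, where we have the ordinary de Rham complex. So $\dim H^k=\varepsilon_\alpha\binom Nk$, where $\varepsilon_\alpha=1$ for $\alpha\in\mathbb Z^N$ and $\varepsilon_\alpha=0$ otherwise.

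**Theorem 2.5.** *Let $k\in\mathbb Z$ and $\alpha\in\mathbb C^N$.*

*(a) The $\mathcal D$-module $\mathbf d\Omega^k(\alpha)$ is irreducible. The composition factors of $\Omega^k(\alpha)$ are $\mathbf d\Omega^{k-1}(\alpha)$, $\mathbf d\Omega^k(\alpha)$ and $\varepsilon_\alpha\binom Nk$ trivial modules.*

*(b) The top of $\mathbf d\Omega^k(\alpha)$ is isomorphic to $T_k$ for $k<0$, to $\mathbf dT_k$ for $0\le k<N$, and to $T_{k+1}$ for $k\ge N$. Every non-trivial irreducible subquotient of a module $T_j$ occurs in this list.*

*(c) With $[y^k]$ denoting the coefficient of $y^k$,*
$$\operatorname{char}\mathbf d\Omega^k(\alpha)=\frac{\delta_\alpha}{\eta^{2N}}\,[y^k]\Big((1+y)^{N-1}\prod_{j\ge1}(1+yx^j)^N(1+y^{-1}x^j)^N\Big)-\varepsilon_\alpha\binom{N-1}k.\tag{2.6}$$

*Proof.* We begin with the tops. Note that $\Delta_0=0$ and $\Delta_{k+1}-\Delta_k=\lfloor k/N\rfloor$. For $k<0$ we have $\Delta_{k-1}>\Delta_k>0$, so $\mathbf d$ is injective on $T_k$. For $k\ge N$ we have $0<\Delta_{k+1}<\Delta_{k+2}$, so $T_{k+1}$ is closed and therefore exact. For $0\le k<N$ the top is the space of exact $(k+1)$-forms. In particular, $\mathbf d\Omega^k(\alpha)\neq0$.

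The eigenvalues of $E_{aa}$ on the top of $\mathcal F^{-1}$ lie in $\{0,-1\}$. By Proposition 2.2, the vectors $q^m\psi_a$ generate $\Omega^{-1}$ over $\bar{\mathfrak g}$. By (2.5), $\mathbf d\Omega^{-1}$ is then generated by the $D^m_a$. So it lies in the image of $\mathbb U$.

Let $0\neq w\in\mathbf d\Omega^k(\alpha)$. The space $\bigoplus_j\Omega^j(\alpha)$ is an irreducible module for the vertex superalgebra $\bigoplus_j\Omega^j$. Comparing fermionic degrees, we get $\Omega^{-1}\cdot w=\Omega^k(\alpha)$. Since $\mathbf dw=0$, it follows that
$$\mathbf d\Omega^k(\alpha)=(\mathbf d\Omega^{-1})\cdot w\subset U(\bar{\mathfrak g})w.$$
This proves irreducibility, and the rest of (a) follows from the description of the cohomology.

By (a), the tops listed in (b) are irreducible. For $0\le j\le N$ the module $T_j$ has a filtration with quotients $\mathbf dT_{j-1}$ (absent for $j=0$), $H^j$ and $\mathbf dT_j$. This completes (b).

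Finally, the dimensions of the cohomology give
$$\operatorname{char}\mathbf d\Omega^k(\alpha)=\sum_{j\ge0}(-1)^j\Big(\operatorname{char}\Omega^{k-j}(\alpha)-\varepsilon_\alpha\tbinom N{k-j}\Big).$$
Substituting
$$\sum_ky^k\operatorname{char}\Omega^k(\alpha)=\delta_\alpha\eta^{-2N}\prod_{j\ge1}(1+yx^{j-1})^N(1+y^{-1}x^j)^N,$$
we obtain (c). ∎

## 3. Twisted Virasoro-affine algebras at the critical levels.

### 3.1. The center and the character formula.

Call a summand of $\dot{\mathfrak g}\oplus sl_N\oplus\mathbb CI$ *critical* if, respectively, $c_{\dot{\mathfrak g}}=-h^\vee$, $c_{sl_N}=-N$ or $c_{Hei}=0$. Let $\mathfrak a$ be the sum of the critical summands. The Sugawara construction for the other summands ([B2], Corollary 3.9 and Remark 3.10) gives
$$L_{\mathfrak f}\cong L^{nc}\otimes L.\tag{3.1}$$
Here $L^{nc}$ is the tensor product of the irreducible affine or Heisenberg modules of the non-critical summands. The factor $L$ is an irreducible highest weight module for $\mathfrak b=Vir\ltimes\widehat{\mathfrak a}$.

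The Virasoro parameters $(c',h')$ of $L$ are obtained from $(c_{Vir},h_{Vir})$ by subtracting one pair for each non-critical summand. For a simple summand of level $k$, dimension $n$ and highest weight $\lambda$, and for $\mathbb CI$, these pairs are respectively
$$\Big(\frac{kn}{k+h^\vee},\ \frac{(\lambda|\lambda+2\rho)}{2(k+h^\vee)}\Big),\qquad\Big(1-\frac{12c_{VH}^2}{c_{Hei}},\ \frac{h_{Hei}^2-2c_{VH}h_{Hei}}{2c_{Hei}}\Big).$$

If $c_{Hei}=c_{VH}=h_{Hei}=0$, then all $I(n)$ act on $L$ by zero, and we drop $\mathbb CI$ from $\mathfrak a$. If $\mathfrak a=0$, then $L=L_{Vir}(h',c')$.

For the rest of the section let $\mathfrak a\ne0$. Let $\mathfrak s$ be the semisimple part of $\mathfrak a$, with positive roots $\Phi_+$ and exponents $1=e_1,\dots,e_l$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. The top of $L$ is a finite-dimensional irreducible $\mathfrak s$-module $V_\lambda$. Denote by $\mathbb W$ the Weyl module for $\widehat{\mathfrak s}$ induced from $V_\lambda$, and by $\bar L$ its irreducible quotient.

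**Theorem 3.1.** *(a)* ([FFr]; [F], Chapter 4) *The center of the critical vertex algebra of $\mathfrak s$ is generated by fields $Z^i(z)=\sum_nZ^i(n)z^{-n-e_i-1}$, $1\le i\le l$. Here $Z^1=S=\frac12\sum_a:\!J_aJ^a\!:$ is the Segal–Sugawara field, and*
$$[L(n),Z^i(j)]=(e_in-j)Z^i(n+j)-\delta_{i,1}\delta_{n,-j}(n^3-n)|\rho|^2.\tag{3.2}$$

*(b)* ([F]; [FG1], Section 1) *The $Z^i$ may be taken to be the coefficients of the canonical form of an oper. On $\mathbb W$ this oper has a regular singularity, with residue the class of $-\lambda-\rho$.*

*(c)* ([FG1], [FG2]) *The algebra $\mathfrak z=\operatorname{End}_{\widehat{\mathfrak s}}\mathbb W$ is generated by the $Z^i(-n)$, $n>0$. It is a graded polynomial algebra with Hilbert series $\eta^{-l}\prod_{\beta\in\Phi_+}(1-x^{\langle\lambda+\rho,\beta^\vee\rangle})$. The module $\mathbb W$ is free over $\mathfrak z$, and $\bar L=\mathbb W/\mathfrak m\mathbb W$, where $\mathfrak m\subset\mathfrak z$ is the augmentation ideal.*

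These results are stated for simple algebras. If $\mathfrak s$ has two simple ideals, we take tensor products and use $S=S_1+S_2$ and $|\rho_2|^2S_1-|\rho_1|^2S_2$ as the generators of weight $2$.

By (b), the scalars $Z^i(0)$, $i\ge2$, all vanish on $\mathbb W$ exactly when the residue lies in the principal $sl_2$. This means that $\lambda$ is a multiple of $\rho$. Part (c) gives the known formula (see [AM])
$$\operatorname{ch}\bar L=\dim V_\lambda\cdot\eta^{-2|\Phi_+|}\prod_{\beta\in\Phi_+}\big(1-x^{\langle\lambda+\rho,\beta^\vee\rangle}\big)^{-1}.\tag{3.3}$$

If $I\in\mathfrak a$, let $I(n)$ act on $\bar L$ by $h_{Hei}\delta_{n,0}$. Let $\mathcal Z=\bigoplus_n\mathcal Z_n$ be the span of $1$, the $Z^i(n)$ and, if $I\in\mathfrak a$, the $I(n)$. It commutes with $\widehat{\mathfrak a}$ and acts on $\bar L$ by a character $\zeta$, which vanishes on $\mathcal Z_n$ for $n\ne0$. Define
$$\Sigma=\{n\in\mathbb Z\setminus\{0\}\mid\zeta([L(n),\mathcal Z])=0\}.$$
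The values of $\zeta$ on the brackets of $L(n)$ with $S(-n)$, with $Z^i(-n)$ for $i\geq2$, and with $I(-n)$ are
$$n\big(|\lambda+\rho|^2-n^2|\rho|^2\big),\qquad n(e_i+1)\,\zeta(Z^i(0)),\qquad n\big(h_{Hei}-(n+1)c_{VH}\big).$$
Therefore $n\in\Sigma$ if and only if
$$\lambda=(|n|-1)\rho\qquad\text{and}\qquad h_{Hei}=(n+1)c_{VH}.\tag{3.4}$$
The first condition is omitted if $\mathfrak s=0$, and the second if $I\notin\mathfrak a$. So $\Sigma$ is one of $\varnothing$, $\{m\}$, $\{-m\}$, $\{\pm m\}$ with $m\ge1$. In the last case $\mathfrak a=\mathfrak s$, and we set
$$r=1-\frac{2h'}m-\frac{m^2-1}{12m}\big(c'-2-2|\Phi_+|\big)-2(m-1)\big(\langle\rho,\rho^\vee\rangle-1\big).\tag{3.5}$$

**Theorem 3.2.** *We have $\operatorname{ch}L=\Pi\,\eta^{-2}\operatorname{ch}\bar L$, where*
$$\Pi=\begin{cases}1&\text{if }\Sigma=\varnothing,\\ (1-x^m)(1-x^{mr})&\text{if }\Sigma=\{\pm m\}\text{ and }r\in\mathbb Z_{>0},\\ 1-x^m&\text{otherwise.}\end{cases}$$

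For $\mathfrak s=0$ this agrees with [B1]. The proof occupies the rest of the section.

### 3.2. Induction in two steps.

**Lemma 3.3.** *For $n\in\Sigma$ there is an operator $A_n$ on $\bar L$, lowering the degree by $n$, such that $[A_n,a]=[L(n),a]$ for all $a\in\widehat{\mathfrak a}$.*

*Proof.* Let $m=|n|$. The operator $L(m)$ acts on $\mathbb W$, annihilating the top. By (3.2) and (3.4) it preserves $\mathfrak m\mathbb W$, so it induces an operator $A_m$ on $\bar L$. Let $A_{-m}$ be its adjoint for the contravariant form. These operators satisfy the required relations with $\widehat{\mathfrak s}$. For $a=I(j)$ both sides vanish, since $n\in\Sigma$. ∎

The Chevalley anti-involution of $\widehat{\mathfrak s}$ extends to an anti-involution $\sigma$ of $\mathfrak b$ by
$$L(n)\mapsto L(-n),\qquad I(n)\mapsto-I(-n)+2c_{VH}\delta_{n,0}.$$
The associated graded duality preserves $\lambda$, $h'$ and $\operatorname{ch}$. It replaces $h_{Hei}$ by $2c_{VH}-h_{Hei}$, and hence $\Sigma$ by $-\Sigma$.

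Let $\mathfrak p=\widehat{\mathfrak a}+\sum_{n\ge0}\mathbb CL(n)$. The next two arguments adapt the idea of Blattner's irreducibility criterion [Bl].

**Lemma 3.4.** *There is an irreducible $\mathfrak p$-module $L'$ with the same top as $L$ and with*
$$\operatorname{ch}L'=\operatorname{ch}\bar L\prod_{j>0,\ j\notin\Sigma}(1-x^j)^{-1}.$$

*Proof.* Let $\bar L^*$ and $\zeta^*$ correspond to the dual data. By Lemma 3.3, $\bar L^*$ is a module for $\widehat{\mathfrak a}+\mathbb CL(0)+\sum_{0<j\in\Sigma}\mathbb CL(-j)$. Induce it to a $\sigma(\mathfrak p)$-module $X$. For the PBW filtration,
$$\operatorname{gr}X=\mathbb C[y_j\mid j>0,\ j\notin\Sigma]\otimes\bar L^*,$$
where $y_j$ is the symbol of $L(-j)$.

For each such $j$ there is $Z\in\mathcal Z_j$ with $\zeta^*([Z,L(-j)])=1$. It lowers the filtration and induces $\partial/\partial y_j$. Hence every non-zero submodule of $X$ meets $\bar L^*$, and $X$ is irreducible. We take for $L'$ its graded dual. ∎

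We have $L'=U(\widehat{\mathfrak a})V_\lambda$. So $\mathcal Z_n$ acts on $L'$ by $\zeta$ for $n\ge0$. Call a vector *singular* if it is annihilated by $\mathfrak b_+$. By irreducibility, the singular vectors of $L'$ lie in its top.

Now put $M=U(\mathfrak b)\otimes_{U(\mathfrak p)}L'$. This module is generated by its top, its irreducible quotient is $L$, and $\operatorname{ch}M=\eta^{-1}\operatorname{ch}L'$. We filter it by *order*, the number of factors $L(-j)$, so that
$$\operatorname{gr}M=\mathbb C[y_1,y_2,\dots]\otimes L'.$$
The filtration is preserved by $\mathfrak p$ and $\mathcal Z$. An element $Z\in\mathcal Z_n$ with $n>0$ lowers it and induces
$$D_Z=\zeta([Z,L(-n)])\frac\partial{\partial y_n}+\sum_{j>n}[Z,L(-j)]\frac\partial{\partial y_j},\tag{3.6}$$
where the coefficients act on $L'$.

The symbol of a singular vector is annihilated by all the $D_Z$. If $y_n$ is the variable of largest index occurring in it, then (3.6) forces $-n\in\Sigma$. So for $\Sigma=\varnothing$ and $\Sigma=\{m\}$ all singular vectors lie in the top, and $M=L$. This proves Theorem 3.2 in these two cases. The case $\Sigma=\{-m\}$ follows by duality.

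From now on $\Sigma=\{\pm m\}$, so that $\mathfrak a=\mathfrak s$ and $\lambda=(m-1)\rho$.

### 3.3. The action of $sl_2$ on $\bar L$.

Let $\deg$ be the degree operator. By Schur's lemma, $[A_m,A_{-m}]=2m\deg+\kappa$ for a scalar $\kappa$. To compute it we need the sums
$$s(e)=\sum_{j=1}^{m-1}(em+j)(em+m-j)=e(e+1)m^2(m-1)+\frac{m^3-m}6 .$$

**Proposition 3.5.** $\ \kappa=\dfrac{m^3-m}6|\Phi_+|-2m^2(m-1)\langle\rho,\rho^\vee\rangle$.

*Proof.* By Theorem 3.1(c), $\mathfrak m/\mathfrak m^2$ has dimension $l$ in each of the degrees $1,\dots,m-1$, and dimension $0$ in degree $m$. This has two consequences. The span $H$ of the $Z^i(-j)$, $0<j<m$, embeds in $\mathfrak m/\mathfrak m^2$. Also, $S(-m)=Q$ in $\mathfrak z$ for some polynomial $Q$ in these elements, homogeneous of degree $m$. Write the quadratic part of $Q$ as $\sum_ka_kb_k$, with $a_k,b_k\in H$ homogeneous. For $a\in H$ put $a'=[L(m),a]$. This is a combination of positive modes.

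We use the deformation that defines the Poisson bracket on the center [FFr]. Add a variable $\epsilon$ to the level of each simple ideal, and let $\mathbb W_\epsilon$ be the Weyl module over $\mathbb C[\epsilon]$. Lift the $Z^i$ to homogeneous fields of the deformed vertex algebra, keeping the formula for $S$. Denote the lift of a mode $a$ by $\tilde a$.

The commutator of $\tilde a$ with a mode of any field is $\epsilon$ times a combination of modes, and $[\tilde S(n),\cdot\,]=\epsilon[L(n),\cdot\,]$. The reduction $\{a,b\}$ of $\epsilon^{-1}[\tilde a,\tilde b]$ modulo $\epsilon$ lies in $\mathfrak z$. For $a\in\mathcal Z_i$ and $b\in\mathcal Z_j$, it is zero if $i+j>0$, a scalar if $i+j=0$, and an element of $\mathfrak m$ if $i+j<0$.

Let $\tilde Q$ be the symmetrized lift of $Q$. The operator $\tilde S(-m)-\tilde Q$ on $\mathbb W_\epsilon$ is divisible by $\epsilon$. Let $B\in\operatorname{End}\mathbb W$ be the reduction of the quotient. Since $Q$ has no linear terms, $[B,g(n)]-[L(-m),g(n)]$ takes values in $\mathfrak m\mathbb W$. So if $\pi:\mathbb W\to\bar L$ is the projection, then $\pi B-A_{-m}\pi$ is a homomorphism of $\widehat{\mathfrak s}$-modules. It raises the degree by $m$, so it is zero. Thus
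$$\kappa v=L(m)Bv\qquad\text{for }v\in V_\lambda.$$

The Sugawara relations give $L(m)\tilde S(-m)v=\epsilon\frac{m^3-m}{12}\dim\mathfrak s\cdot v$. For a monomial $c_1\cdots c_p$ of $Q$, the operator $L(m)$ annihilates $\tilde c_2\cdots\tilde c_pv$ for degree reasons. Hence
$$L(m)\tilde c_1\cdots\tilde c_pv\equiv\epsilon\sum_{i\ge2}\{c_1',c_i\}\prod_{j\ne1,i}c_j\,v\pmod{\epsilon^2}.$$
For $p\geq3$ each bracket on the right has positive index and vanishes. Therefore
$$\kappa=\frac{m^3-m}{12}\dim\mathfrak s-\frac12\sum_k\big(\{a_k',b_k\}+\{b_k',a_k\}\big).\tag{3.7}$$

It remains to evaluate the sum. For $a\in H$ the operator $a'$ vanishes on $\mathbb W$, so $0=a'Bv=\{a',S(-m)-Q\}v$. An element of $\mathfrak z$ is determined by its action on the top, so $\{a',S(-m)\}=\{a',Q\}$. Modulo $\mathfrak m^2$ this becomes the following equality in $H$:
$$[a',L(-m)]=\sum_k\big(\zeta(\{a',a_k\})\,b_k+\zeta(\{a',b_k\})\,a_k\big).$$
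View both sides as linear operators applied to $a\in H$. The trace of the right hand side is the sum in (3.7). By (3.2), the left hand side multiplies $Z^i(-j)$ by $(e_im+j)(e_im+m-j)$, so its trace is $\sum_is(e_i)$. The claim now follows from $\dim\mathfrak s-l=2|\Phi_+|$ and $\sum_ie_i(e_i+1)=4\langle\rho,\rho^\vee\rangle$. ∎

### 3.4. Singular vectors.

The subspace $\sum_{i\ge2,\,n}Z^i(n)L'$ is a proper $\mathfrak p$-submodule of $L'$, hence zero. So $L'/\mathfrak nL'=\bar L$, where $\mathfrak n$ is the augmentation ideal of $\mathbb C[S(-1),S(-2),\dots]$.

Put
$$\gamma_n=\zeta([S(n),L(-n)])=n(m^2-n^2)|\rho|^2.$$
Set $z_m=1$ and $z_j=0$ for $j>m$, and define $z_{m-1},\dots,z_1\in\mathfrak n$ recursively by
$$\gamma_nz_n+\sum_{j>n}(n+j)S(n-j)z_j=0.\tag{3.8}$$
Let
$$\Xi=\sum_{j=1}^mz_jL(-j),\qquad \xi=\sum_{j=1}^mz_jy_j,\qquad K=\{w\in M\mid S(n)w=0\text{ for all }n>0\}.$$
The space $K$ is a $\mathfrak p$-submodule containing all singular vectors.

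Suppose that $f\in\operatorname{gr}M$ is homogeneous of order $p$ and is annihilated by all $D_{S(n)}$. The system (3.6) is triangular, and comparison with (3.8) gives $\partial f/\partial y_j=z_j\,\partial f/\partial y_m$ for all $j$. By Euler's identity and induction on $p$,
$$f=\xi^pb\qquad\text{for some }b\in L'.\tag{3.9}$$

**Lemma 3.6.** *We have $K=\bigoplus_{p\ge0}\Xi^pL'$, and $S(0)$ acts on $K$ by $\zeta(S(0))$.*

*Proof.* The Virasoro algebra acts by derivations on $\mathcal A=\mathbb C[S(n)\mid n\in\mathbb Z]$. Let $\mathcal J\subset\mathcal A$ be the annihilator of $L'$, and let $\bar{\mathcal A}=\mathcal A/\mathcal J$. The ideal $\mathcal J$ is stable under the $L(n)$ with $n\ge0$. We claim that $[\Xi,\mathcal J]\subset\mathcal J$.

Identify the span of the $y_j$ with $Vir/Vir_{\ge0}$, and consider the pairing
$$\Big(\bigoplus_j\bar{\mathcal A}y_j\Big)\times\mathcal J\to\bar{\mathcal A},\qquad \Big\langle\sum_jb_jy_j,\,a\Big\rangle=\sum_jb_j[L(-j),a].$$
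It is equivariant for $Vir_+$. The elements orthogonal to all $S(n)$, $n>0$, therefore form a $Vir_+$-stable subspace. By triangularity this subspace is $\bar{\mathcal A}\xi$. For $n>0$ the element $L(n)\xi$ has no term in $y_m$, so $L(n)\xi=0$.

Consequently the graded subspace $\langle\xi,\mathcal J\rangle$ is $Vir_+$-stable. The character $\zeta$ vanishes on it, because $-m\in\Sigma$ and $z_j\in\mathfrak n$ for $j<m$. Hence $\langle\xi,\mathcal J\rangle L'$ is a proper submodule of $L'$, and so it is zero. This proves the claim.

It follows that $\mathcal J$ annihilates every $\Xi^pL'$. In particular $\Xi^pL'\subset K$, and $S(0)$ acts on it as stated. The symbol of $\Xi^pb$ is $\xi^pb$, so the sum is direct. By (3.9) it exhausts $K$. ∎

Since $[\Xi,\mathfrak n]\subset\mathfrak n$, we have
$$F:=K/\mathfrak nK=\bigoplus_{p\ge0}\Xi^p\bar L.$$
The algebra $\widehat{\mathfrak s}$ and the operators $\Xi$ and $L(m)$ act on $F$. For $L(m)$ this uses Lemma 3.6 and $m\in\Sigma$. Let $F^{sing}$ be the subspace annihilated by $\widehat{\mathfrak s}_+$ and $L(m)$.

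**Lemma 3.7.** *If $r\notin\mathbb Z_{>0}$, then $F^{sing}$ is the top. Otherwise it is the sum of the top and one copy of $V_\lambda$ in degree $mr$.*

*Proof.* On $F$ we have $[\Xi,g(n)]=[L(-m),g(n)]$. Next,
$$[L(m),\Xi]=[L(m),L(-m)]+\sum_{j<m}(m+j)z_jL(m-j)+\sum_{j<m}[L(m),z_j]L(-j).$$
The first sum maps $K$ into $\mathfrak nK$. Each monomial of $[L(m),z_j]$ contains a positive mode, so $[L(m),z_j]$ annihilates $K$. The $j$-th term of the last sum therefore acts on $F$ by the scalar $\zeta([[L(m),z_j],L(-j)])$.

Since $L(m)$ preserves $\ker\zeta\subset\mathcal A$, only the linear part of $z_j$ contributes to this scalar. By (3.8) the linear part is $-(m+j)S(j-m)/\gamma_j$, and it contributes $-(m+j)(2m-j)$. Using Proposition 3.5 and (3.5), we find that on $F$
$$[L(m),\Xi]=2m(\deg+h')+\frac{m^3-m}{12}c'-s(1)=2m\deg+\kappa+m^2(1-r).$$

Let $y$ be a variable of degree $m$, and define an operator $e$ on $\mathbb C[y]$ by $e\,y^p=m^2p(p-r)y^{p-1}$. On $\bar L\otimes\mathbb C[y]$ the operators $A_m\otimes1+1\otimes e$ and $A_{-m}\otimes1+1\otimes y$ satisfy the same relations, with each other and with $\widehat{\mathfrak s}$, as $L(m)$ and $\Xi$. The map
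$$F\to\bar L\otimes\mathbb C[y],\qquad \Xi^pb\mapsto(A_{-m}\otimes1+1\otimes y)^p(b\otimes1),$$
is therefore a homomorphism. It is unitriangular, hence bijective. Thus $F^{sing}\cong V_\lambda\otimes\ker e$. ∎

**Lemma 3.8.** *The projection $K\to F$ maps the space of singular vectors of $M$ isomorphically onto $F^{sing}$. A homogeneous singular vector of order $p$ has degree $mp$.*

*Proof.* Let $w\neq0$ be a homogeneous singular vector, with symbol $\xi^pb$. The coefficient of $y_m^p$ in the equation $\mathfrak b_+(\xi^pb)=0$ gives $\mathfrak b_+b=0$. So $b$ lies in the top. Hence $w$ has degree $mp$, and its image $\bar w\in F$ is non-zero.

For surjectivity, consider the map into the graded coinduced module
$$\iota:K\to\operatorname{Hom}_{\mathbb C[L(m)]}(U(Vir_+),F),\qquad\iota(w)(u)=\overline{uw}.$$
Its kernel is $\mathfrak b_+$-stable and lies in $\mathfrak nK$. A non-zero kernel would contain a singular vector, which we have just excluded. By Lemmas 3.4 and 3.6, both sides have graded dimension $\eta^{-1}\operatorname{ch}\bar L$. So $\iota$ is bijective.

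Given $f\in F^{sing}$, we can now choose $w\in K$ with $\bar w=f$ and $\overline{uw}=0$ for all $u$ in the augmentation ideal of $U(Vir_+)$. Since $U(Vir_+)\widehat{\mathfrak s}_+=\widehat{\mathfrak s}_+U(Vir_+)$, we get $\iota(\mathfrak b_+w)=0$. Thus $w$ is singular. ∎

*End of the proof of Theorem 3.2.* Recall that $\operatorname{ch}M=(1-x^m)\eta^{-2}\operatorname{ch}\bar L$. If $r\notin\mathbb Z_{>0}$, then $M=L$ by Lemmas 3.7 and 3.8.

Let $r\in\mathbb Z_{>0}$, and let $R$ be the maximal submodule of $M$, with the grading inherited from $M$. Its singular vectors form a copy of $V_\lambda$ of degree $mr$ and order $r$. They generate a highest weight module with $h'$ replaced by $h'+mr$. This substitution changes (3.5) to $-r$. By the case already settled, $\operatorname{ch}R\ge x^{mr}\operatorname{ch}M$ coefficientwise.

For the opposite inequality we show that $\operatorname{gr}R\subset\xi^r\operatorname{gr}M$. Write the elements of $\operatorname{gr}M$ as polynomials in $\xi$ and the $y_j$, $j\ne m$, with coefficients in $L'$. The operators $D_{S(n)}$ preserve $\operatorname{gr}R$. They commute with $\xi$, so they also preserve the degree in $\xi$.

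Suppose that $f\in\operatorname{gr}R$ is not divisible by $\xi^r$, and is homogeneous of the least possible order $p$. Let $f'\ne0$ be its part of degree less than $r$ in $\xi$. By minimality, all $D_{S(n)}f'$ vanish. So $f'=\xi^pb$ by (3.9), and $p<r$. The vectors in $R$ of order at most $p$ form a non-zero $\mathfrak b_+$-stable space. It contains a singular vector of order less than $r$, a contradiction.

Hence $\operatorname{ch}L=(1-x^{mr})\operatorname{ch}M$. ∎

## 4. Irreducible modules in category $\mathcal B_\chi$.

**Theorem 4.1.** *Let $c,\mu,\nu\in\mathbb C$ be arbitrary, and let $\chi=(c,0,\dots,0)$. The irreducible $\mathfrak g(\mu,\nu)$-modules in $\mathcal B_\chi$ are the following.*

*(a) For all non-exceptional data $(V,W,h,d,\alpha)$, the module*
$$L(T)\cong M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f},$$
*with the parameters (1.2) and (1.3). In the notation of Section 3.1, its character is*
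$$\operatorname{char}L(T)=\frac{x^{-d}\,\delta_\alpha}{\eta^{2N}}\operatorname{ch}L^{nc}\times\begin{cases}\operatorname{ch}L_{Vir}(h',c')&\text{if }\mathfrak a=0,\\[2mm] \dfrac{\Pi\,\dim V_\lambda}{\eta^{2|\Phi_+|+2}\prod_{\beta\in\Phi_+}(1-x^{\langle\lambda+\rho,\beta^\vee\rangle})}&\text{if }\mathfrak a\ne0.\end{cases}$$

*(b) For $c=0$ only, the trivial module and the modules $\mathbf d\Omega^k(\alpha)$, $k\in\mathbb Z$, $\alpha\in\mathbb C^N/\mathbb Z^N$, with the characters (2.6).*

*Proof.* For non-exceptional data the tensor product is irreducible. This is Theorem 1.2 when $c\ne0$, and Theorems 2.3 and 2.4 when $c=0$. Its top (1.1) is then irreducible as well. The character follows from (3.1), (3.3) and Theorem 3.2.

By Theorem 1.1, the top of any other irreducible module is a subquotient of some $T_k$. By Theorem 2.5, such a module appears in (b). ∎

**Remark 4.2.** The factors left unexpanded in (a) are known. The Heisenberg factor of $\operatorname{ch}L^{nc}$ is $\eta^{-1}$, the non-critical affine factors are given in [KT], and the Virasoro factor in [FFu].

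**Remark 4.3.** By [P], an irreducible $\mathfrak g$-module with finite-dimensional weight spaces is either a subquotient of a module of tensor fields on the $(N+1)$-dimensional torus, or a twist of a bounded module by an element of $GL_{N+1}(\mathbb Z)$. Theorem 4.1 thus gives a realization and the character of every module of the second kind.
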